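# Strong normalisation and domain theory without left linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquand and Spiwack gave a domain model of the untyped λ-calculus with left linear, mutually disjoint rewrite rules, in which every term with a value other than ⊥ is strongly normalising. We remove both hypotheses and determine for which forms of rules the implication can be made an equivalence. For an arbitrary set of rules we build a model in which a repeated variable is interpreted by a least upper bound. This model characterises strong normalisation as soon as no variable repeated on the left of a rule is used on its right. The condition is sharp: for any left hand side $l$ that repeats $x$, the single rule $l\to x$ has no strict model characterising strong normalisation. As an application, the λ-calculus with surjective pairing has no such model.

## Introduction

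In 1980, Pottinger [12] characterised the strongly normalising λ-terms by intersection types. In the corresponding filter model [1], they are exactly the terms whose value is not ⊥. Berger [3] showed that domains can also prove normalisation in the presence of recursively defined constants, such as bar recursion. Coquand and Spiwack [7] combined the two ideas. For left linear and mutually disjoint constructor rules, they built a model in which $[\![M]\!]\neq\bot$ implies that $M$ is strongly normalising. They noted that the converse fails in their model, and asked when it could be recovered. Riba [13] proved a converse for simple rewrite rules, using union types. The closest work to ours is that of Berger [4], who removed the disjointness hypothesis and proved the converse under an additional condition. For pure calculi, quantitative refinements are given in [6].

As far as we know, all these characterisations concern left linear rules. Familiar rules are not of this kind: the equality test $\delta\,x\,x\to e$, the cast $\mathsf{cast}\,y\,y\,z\to z$, or surjective pairing $\pi\,(\pi_1x)\,(\pi_2x)\to x$. Such rules can destroy confluence [10]. One gets a sufficient condition for normalisation by forgetting the comparison, but not a necessary one: $f\,x\,x\to f\,0\,1$ terminates and $f\,x\,y\to f\,0\,1$ does not.

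Call a rule *test-linear* if no variable repeated in its left hand side occurs in its right hand side. All left linear rules are test-linear, and so are the equality test and the cast. By a *strict model* we mean a structure satisfying the laws for application and abstraction proved in [7] (Definition 1.1).

**Theorem A.** *For every set of rules there is a domain $\mathsf D$, which is a strict model, with the following properties.*

1. *If $[\![M]\!]_\rho\ne\bot$ for some $\rho$, then $M$ is strongly normalising.*
2. *If the rules are test-linear, the converse holds for every term $M$.*

*If each left hand side belongs to finitely many rules, then $\mathsf D$ is a Scott domain and the interpretation is Scott continuous.*

The rules may overlap, match on defined constants, and branch infinitely. One would like to drop test-linearity as well. This is impossible, whatever the model.

**Theorem B.** *Let $l$ be any left hand side and $x$ a variable repeated in $l$. No strict model characterises strong normalisation for the single rule $l\to x$. The same holds for surjective pairing.*

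The model of [7] is a complete lattice. We show that its top element has to be given up (Proposition 4.4). In our domain some elements have no common upper bound, and this is what interprets the comparison: a repeated variable matches two values when they are bounded, and then denotes their least upper bound. For test-linear rules, two strongly normalising terms turn out to have bounded values exactly when they have a common reduct.

Several ingredients are borrowed. Filters of neighbourhoods and their use with reducibility candidates come from [7], and compatibility from Scott [14]. Collecting the possible outcomes of a term follows Smyth [15] and Berger [4]. Comparing functions by applying them to a variable is the idea of normalisation by evaluation [5].

## 1. An untyped language with repeated variables

Terms and patterns are given by
$$M,N::=x\mid c\mid \lambda x.M\mid M\,N\qquad\qquad p::=x\mid c\,p_1\dots p_n$$
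where $c$ ranges over a countably infinite set of constants. Constants have no arity and are not divided into constructors and defined constants. A *head* $h$ is a variable or a constant.

A *rule* $l\to r$ consists of a pattern $l$ that is not a variable and a term $r$ with $\mathsf{FV}(r)\subseteq\mathsf{FV}(l)$. Terms are taken up to α-conversion, and rules up to renaming of variables. We fix an arbitrary set $\mathcal R$ of rules. We write $M\to N$ for one step, in any context, of β-reduction or of the form $l\sigma\to r\sigma$. This relation is stable under substitution. A *reduct* is reached in zero or more steps.

**Definition 1.1.** A *strict model* is a set with an element $\bot$, a binary application, and a value $[\![M]\!]_\rho$ for each term and environment, depending only on the restriction of $\rho$ to $\mathsf{FV}(M)$, such that:

- $[\![x]\!]_\rho=\rho(x)$ and $[\![M\,N]\!]_\rho=[\![M]\!]_\rho\cdot[\![N]\!]_\rho$;
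- $\bot\cdot\alpha=\alpha\cdot\bot=\bot$;
- $[\![\lambda x.M]\!]_\rho\cdot\alpha=[\![M]\!]_{(\rho,x=\alpha)}$ if $\alpha\ne\bot$;
- $[\![\lambda x.M]\!]_\rho=[\![\lambda y.N]\!]_\nu$ if $[\![M]\!]_{(\rho,x=\alpha)}=[\![N]\!]_{(\nu,y=\alpha)}$ for all $\alpha\neq\bot$.

It is *exact* for $\mathcal R$ if a closed term is strongly normalising precisely when its value is not $\bot$.

We also use a variant of the conditional linearisation of Klop and de Vrijer [11, 16]. A *filling* $\theta$ of a pattern $p$ puts a term at each *occurrence* of a variable, and the result is written $p\{\theta\}$. Let $\theta^1$ be the substitution sending each variable to the term at its first occurrence.

Define $\Rightarrow$ as the least relation that is closed under contexts, contains β-reduction, and satisfies $l\{\theta\}\Rightarrow r\theta^1$ for each rule $l\to r$ and each *admissible* $\theta$. Admissible means that, for each variable, the terms at its occurrences have a common $\Rightarrow$-reduct.

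**Lemma 1.2.** *We have ${\to}\subseteq{\Rightarrow}$. If $\mathcal R$ is test-linear, then ${\Rightarrow}\subseteq{\to^+}$, so the two relations have the same strongly normalising terms.*

*Proof.* The first claim is clear. For the second, use induction on the generation of $\Rightarrow$. If $\theta$ is admissible, the terms at the occurrences of a repeated variable $x$ have a common $\to$-reduct $\sigma(x)$. Put $\sigma(x)=\theta^1(x)$ for the other variables. Then $l\{\theta\}\to^*l\sigma\to r\sigma=r\theta^1$. ∎

The word *small* will mean "finite" if each left hand side belongs to finitely many rules. Otherwise it will mean "at most countable". In both cases a small union of small sets is small.

A given term has the form $l\{\theta\}$ for only finitely many $l$ and $\theta$. So a term that is strongly normalising for $\Rightarrow$ has a small set of $\Rightarrow$-reducts, by König's lemma in the finite case. We take countably many variables in the finite case and continuum many in the countable case. This choice has no effect on the normalisation of a term.

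## 2. A domain for strong normalisation

### 2.1. Formal neighbourhoods

**Definition 2.1.** We define three kinds of objects by simultaneous induction.

- A *form* $u$ is either a *rigid form* $h\,a_1\dots a_n$, with $n\geq0$, or a nonempty small set $\Phi$ of *arrows* $a\to V$.
- A *neighbourhood* $U,V$ is a nonempty small set of forms.
- A *conjunction* $a,b$ is a nonempty small set of neighbourhoods.

A neighbourhood lists the forms that a term may take during its reductions. A conjunction asserts all its members.

We define when a nonempty finite family of objects of the same kind is *compatible*, and then its *meet*. The definition is by recursion on the largest height in the family.

- Conjunctions are compatible if every nonempty finite subset of their union is compatible. Their meet is the union.
- Neighbourhoods $U_i$ are compatible if some choice of forms $u_i\in U_i$ is compatible. Their meet is the set of meets of all compatible choices.
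- Rigid forms are compatible if they have the same head and length, and their arguments are compatible at each position. The meet is taken at each position.
- Sets of arrows are compatible if, whenever finitely many arrows of their union have compatible sources, these arrows have compatible targets. Their meet is the union.
- A family containing both sorts of forms is not compatible.

From now on we keep only the objects in which every conjunction and every set of arrows, the object itself included, is compatible as a family with one member. There are as many such objects as there are variables. We order them as follows:
$$a\le b\iff a\supseteq b,\qquad \Phi\le\Psi\iff\Phi\supseteq\Psi,\qquad h\,\vec a\le h\,\vec b\iff a_i\le b_i\text{ for all }i,$$
$$U\le V\iff\text{every }u\in U\text{ is below some }v\in V.$$
No other forms are comparable. These relations are preorders.

**Lemma 2.2.** *A nonempty finite family has a lower bound if and only if it is compatible. Its meet is then a greatest lower bound.*

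*Proof.* A lower bound of a family of conjunctions is a conjunction containing their union. Compatibility concerns only the finite subsets of this union, and the claim follows. The same argument applies to sets of arrows. Rigid forms are treated position by position.

Suppose $W\le U_i$ for all $i$. Each $w\in W$ is below all members of some choice $u_i\in U_i$. This choice is compatible, and $w$ is below its meet. So the $U_i$ are compatible and $W$ is below their meet. Conversely, the meet of compatible $U_i$ is clearly a lower bound. ∎

### 2.2. Filter domain

A *filter* is an upward closed, possibly empty, set of neighbourhoods in which any two members have a lower bound. Let $\mathsf D$ be the set of filters, ordered by inclusion $\sqsubseteq$, with least element $\bot=\emptyset$. We write ${\uparrow}U$ and ${\uparrow}a$ for the filters generated by $U$ and by $a$. Every nonempty small subset of a filter is a conjunction.

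Filters are closed under directed unions and under intersections $\bigsqcap$ of nonempty families. So $\mathsf D$ is a bounded complete algebraic domain, whose finite elements are $\bot$ and the ${\uparrow}U$.

**Lemma 2.3.**

1. *Elements $\alpha_1,\dots,\alpha_m\ne\bot$ have an upper bound if and only if every choice $U_i\in\alpha_i$ is compatible.*
2. *The intersection of a nonempty small family of elements $\alpha_i\neq\bot$ is not $\bot$.*

*Proof.* In (1), necessity is clear. If all choices are compatible, the neighbourhoods lying above the meet of some choice form a filter, since two choices can be refined inside each $\alpha_i$. This filter contains every $\alpha_i$. For (2), pick $U_i\in\alpha_i$. Then $\bigcup_iU_i$ belongs to every $\alpha_i$. ∎

A monotone map $F$, of one or several arguments, is *continuous* if each $V\in F(\vec\alpha)$ already belongs to the value of $F$ at filters generated by small subsets of the $\alpha_i$. Continuous maps compose. When small means finite, this is Scott continuity.

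For a head $h$ and a monotone $F:\mathsf D\to\mathsf D$, put
$$\langle h\,\alpha_1\dots\alpha_n\rangle=\{U\mid U\text{ contains a form }h\,a_1\dots a_n\text{ with all }a_i\subseteq\alpha_i\},$$
$$\mathsf{abs}(F)=\{U\mid U\text{ contains some }\Phi\text{ with }V\in F({\uparrow}a)\text{ for all }(a\to V)\in\Phi\}.$$
The condition on $\Phi$ forces it to be compatible. Indeed, if finitely many sources are compatible, with union $a$, the corresponding targets all lie in the filter $F({\uparrow}a)$.

By taking unions of witnesses, we see that each of these two sets $\alpha$ has the following property:

> **(P)** Every nonempty small subset of $\alpha$ has a lower bound in $\alpha$ of the form $\{u\}$.

Both sets are upward closed, so they are filters. The *free value* of a pattern is defined by
$$\langle x\rangle_\rho=\rho(x),\qquad \langle c\,p_1\dots p_n\rangle_\rho=\langle c\,\langle p_1\rangle_\rho\dots\langle p_n\rangle_\rho\rangle .$$

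### 2.3. Denotational semantics

A *valuation* is a map $w$ from rigid forms to $\mathsf D$ such that $u\le v$ implies $w(v)\sqsubseteq w(u)$. A valuation determines an application. For a conjunction $b$, put
$$(h\,\vec a)\bullet b=w(h\,\vec a\,b),\qquad \Phi\bullet b=\text{the filter generated by }\{V\mid (a\to V)\in\Phi,\ a\subseteq b\},$$
$$U\bullet b=\bigsqcap_{u\in U}u\bullet b,\qquad\qquad \alpha\cdot\beta=\bigcup_{U\in\alpha,\ b\subseteq\beta}U\bullet b .$$
The sources involved in $\Phi\bullet b$ have the lower bound $b$, so finitely many of the targets are always compatible. If there is no such target, then $\Phi\bullet b=\bot$. The filter $U\bullet b$ increases when $U$ and $b$ decrease for $\le$. Hence the last union is directed or empty. Application is continuous, and $\bot\cdot\alpha=\alpha\cdot\bot=\bot$.

**Lemma 2.4.**

1. *If $F$ is continuous and $\beta\ne\bot$, then $\mathsf{abs}(F)\cdot\beta=F(\beta)$.*
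2. *For a nonempty small family, $(\bigsqcap_i\alpha_i)\cdot\beta=\bigsqcap_i(\alpha_i\cdot\beta)$.*

*Proof.* (1) If $\{\Phi\}\in\mathsf{abs}(F)$ and $b\subseteq\beta$, then $\Phi\bullet b\sqsubseteq F({\uparrow}b)\sqsubseteq F(\beta)$. By (P), this gives one inclusion. Conversely, any $V\in F(\beta)$ lies in $F({\uparrow}b)$ for some conjunction $b\subseteq\beta$, and we take $\Phi=\{b\to V\}$.

(2) If $V\in U_i\bullet b_i$ with $U_i\in\alpha_i$ and $b_i\subseteq\beta$, then $V\in(\bigcup_i U_i)\bullet(\bigcup_i b_i)$. The other inclusion is monotonicity. ∎

Define $[\![M]\!]^w_\rho$ by
$$[\![x]\!]^w_\rho=\rho(x),\qquad[\![c]\!]^w_\rho=w(c),\qquad[\![M\,N]\!]^w_\rho=[\![M]\!]^w_\rho\cdot[\![N]\!]^w_\rho,$$
$$[\![\lambda x.M]\!]^w_\rho=\mathsf{abs}\big(\alpha\mapsto[\![M]\!]^w_{(\rho,x=\alpha)}\big).$$
By induction on $M$, this is monotone in $w$ and continuous in $\rho$. For abstraction we use that each $\Phi$ is small.

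The rules enter through the operator
$$T(w)(h\,a_1\dots a_n)={\uparrow}\{h\,\vec a\}\ \sqcap\ \bigsqcap\big\{[\![r]\!]^w_\rho\ \big|\ (h\,p_1\dots p_n\to r)\in\mathcal R,\ a_i\subseteq\langle p_i\rangle_\rho\text{ for all }i\big\}.$$
Here $\rho$ ranges over all environments, and the second factor is omitted if the set is empty. The operator $T$ is monotone and sends valuations to valuations. Its least fixed point $\mathsf{val}$ is reached by transfinite iteration from the constant valuation $\bot$. Unless another valuation is indicated, application and $[\![M]\!]_\rho$ refer to $\mathsf{val}$.

Let $\mathsf{val}(h;\alpha_1,\dots,\alpha_n)$ be the union of the $\mathsf{val}(h\,a_1\dots a_n)$ over all conjunctions $a_i\subseteq\alpha_i$. The definitions give
$$[\![c]\!]=\mathsf{val}(c),\qquad\langle h\,\alpha_1\dots\alpha_{n-1}\rangle\cdot\alpha_n=\mathsf{val}(h;\alpha_1,\dots,\alpha_n),\tag{1}$$
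$$\mathsf{val}(h;\vec\alpha)\ \sqsubseteq\ \langle h\,\vec\alpha\rangle\sqcap\bigsqcap\big\{[\![r]\!]_\rho\ \big|\ (h\,\vec p\to r)\in\mathcal R,\ \alpha_i\sqsubseteq\langle p_i\rangle_\rho\text{ for all }i\big\}.\tag{2}$$

**Theorem 2.5.** *$\mathsf D$ is a strict model. We have $[\![M\sigma]\!]_\rho=[\![M]\!]_{x\mapsto[\![\sigma(x)]\!]_\rho}$. If $M\to N$, then $[\![M]\!]_\rho\sqsubseteq[\![N]\!]_\rho$.*

*Proof.* The laws of Definition 1.1 follow from Lemma 2.4(1) and from the fact that $\mathsf{abs}(F)$ does not depend on $F(\bot)$. The substitution property is proved by induction on $M$.

For the last claim, by monotonicity it suffices to consider a step at the root. The value of $(\lambda x.P)\,Q$ is $\bot$ if the value of $Q$ is $\bot$, and is the value of $P[Q/x]$ otherwise.

For the rules, (1) and (2) give, by induction on $n$,
$$[\![c]\!]\cdot\alpha_1\cdots\alpha_n\sqsubseteq\mathsf{val}(c;\vec\alpha)\sqsubseteq\langle c\,\vec\alpha\rangle .$$
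Hence $[\![p]\!]_\rho\sqsubseteq\langle p\rangle_\rho$ for every pattern. For a rule $c\,\vec p\to r$ we obtain
$$[\![c\,\vec p\,]\!]_\rho\sqsubseteq\mathsf{val}(c;\langle p_1\rangle_\rho,\dots,\langle p_n\rangle_\rho)\sqsubseteq[\![r]\!]_\rho .$$
The substitution property extends this to all instances of the rule. ∎

The next result is not needed for Theorem A. It shows that in the Scott case the constants satisfy their defining equations at all elements of the domain.

**Proposition 2.6.** *If small means finite, then (2) is an equality.*

*Proof.* We may assume that all $\alpha_i\ne\bot$. Let $V$ belong to $\langle h\,\vec\alpha\rangle$ but not to $\mathsf{val}(h;\vec\alpha)$. Consider the directed set of tuples $\vec a$ of conjunctions $a_i\subseteq\alpha_i$, and take an ultrafilter on it containing each set of tuples that extend a given one.

For almost all $\vec a$ we have $\{h\,\vec a\}\le V$. For these there are a rule $h\,\vec p\to r$ and an environment $\rho_{\vec a}$ with $a_i\subseteq\langle p_i\rangle_{\rho_{\vec a}}$ and $V\notin[\![r]\!]_{\rho_{\vec a}}$. A fixed neighbourhood, being hereditarily finite, belongs to a free value of only finitely many patterns up to renaming. So almost all $\vec a$ use the same rule.

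Let $\rho(x)$ be the filter of those $W$ that belong to $\rho_{\vec a}(x)$ for almost all $\vec a$. Whether $U\in\langle p_i\rangle_\nu$ holds depends on only finitely many statements $W\in\nu(x)$. It follows that $\alpha_i\sqsubseteq\langle p_i\rangle_\rho$. By continuity, $V\notin[\![r]\!]_\rho$. So $V$ is not in the right hand side of (2). ∎

For example, suppose the only rule for $f$ is $f\,x\,x\to r$, and let $\alpha,\beta\neq\bot$. Then $[\![f]\!]\cdot\alpha\cdot\beta$ is $\langle f\,\alpha\,\beta\rangle\sqcap[\![r]\!]_{x=\alpha\sqcup\beta}$ if $\alpha,\beta$ are bounded, and $\langle f\,\alpha\,\beta\rangle$ otherwise.

### 2.4. Reducibility candidates

The candidates used in [7], following [8], all contain every variable. Here a term that belongs to two candidates must witness their compatibility, so we give the variables types.

Fix an environment $\rho_0$ such that each ${\uparrow}a$ is the value of some variable. A term is *simple* if it is neither an abstraction nor of the form $c\,M_1\dots M_n$.

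**Definition 2.7.** Sets of terms are defined by recursion on height.

- $[U]$ consists of the strongly normalising $M$ such that $U\in[\![M]\!]_{\rho_0}$ and each non-simple reduct of $M$ belongs to $[u]$ for some $u\in U$.
- $[a]=\bigcap_{U\in a}[U]$.
- $[c\,a_1\dots a_n]=\{c\,M_1\dots M_n\mid M_i\in[a_i]\}$, and $[x\,a_1\dots a_n]=\emptyset$.
- $[\Phi]$ consists of the $\lambda x.M$ such that $M[N/x]\in[V]$ for all $(a\to V)\in\Phi$ and $N\in[a]$.

These sets are monotone for $\le$. By Theorem 2.5, $[U]$ is closed under reduction. The definition also gives:

> **(CR)** Suppose $U\in[\![M]\!]_{\rho_0}$ and all one-step reducts of $M$ are in $[U]$. If $M$ is simple, or belongs to $[u]$ for some $u\in U$, then $M\in[U]$.

In particular $y\in[a]$ when $\rho_0(y)={\uparrow}a$, so every $[a]$ contains a variable.

**Lemma 2.8.** *For each term $M$, the set $\mathsf{Red}(M)=\{U\mid M\in[U]\}$ is a filter contained in $[\![M]\!]_{\rho_0}$.*

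*Proof.* Let $M\in[U]\cap[V]$. Both $U$ and $V$ lie in the filter $[\![M]\!]_{\rho_0}$, and so does their meet. Let $N$ be a non-simple reduct of $M$. Then $N\in[u]\cap[v]$ for some $u\in U$ and $v\in V$. It suffices to show that $u$ and $v$ are compatible, since $N$ then belongs to the set attached to their meet.

If $N=c\,\vec N$, then $u=c\,\vec a$ and $v=c\,\vec b$, with $a_i\cup b_i\subseteq[\![N_i]\!]_{\rho_0}$. So $u$ and $v$ are compatible.

If $N=\lambda x.P$, take finitely many arrows $a_j\to V_j$ of $u\cup v$ with compatible sources. Choose a variable $y\in[\bigcup_ja_j]$. Then $P[y/x]\in[V_j]$ for all $j$. So the $V_j$ lie in the filter $[\![P[y/x]]\!]_{\rho_0}$, and are compatible. ∎

Call a valuation $w\sqsubseteq\mathsf{val}$ *sound* if $w(u)\sqsubseteq\mathsf{Red}(r\sigma)$ whenever $l\to r$ is a rule and $l\sigma\in[u]$. Note that $w\sqsubseteq\mathsf{val}$ implies $w(u)\sqsubseteq{\uparrow}\{u\}$.

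**Lemma 2.9.** *If $w$ is sound, then $[\![M]\!]^w_{\mathsf{Red}\circ\sigma}\sqsubseteq\mathsf{Red}(M\sigma)$ for all $M$ and $\sigma$.*

*Proof.* We use induction on $M$. The case of a variable is trivial. In every case, Lemma 2.8 and Theorem 2.5 show that the left hand side is contained in $[\![M\sigma]\!]_{\rho_0}$, as membership in a candidate requires.

*Constant.* Let $V\in w(c)$. Then $V$ contains the form $c$, and the one-step reducts of $c$ are in $[V]$ by soundness. So (CR) applies.

*Application.* It suffices to prove $P\,Q\in[V]$ when $P\in[U]$, $Q\in[b]$ and $V\in U\bullet b$, where $\bullet$ is computed with $w$. These hypotheses imply $V\in[\![P\,Q]\!]_{\rho_0}$. We argue by induction on the reductions of $P$ and $Q$, which takes care of the steps inside $P$ or $Q$. There are three cases.

- If $P$ is simple, then $P\,Q$ is simple and has no other one-step reduct.
- If $P=\lambda x.P'$, then $P\in[\Phi]$ for some $\Phi\in U$, and $P\,Q$ is simple. All generators of $\Phi\bullet b$ lie in $\mathsf{Red}(P'[Q/x])$. Hence so does $V$.
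- If $P=c\,\vec P$, then $P\in[u]$ for some rigid $u\in U$. So $P\,Q\in[u\,b]$ and $V\in w(u\,b)$. Since $\{u\,b\}\le V$, we have $P\,Q\in[v]$ for some $v\in V$. The results of steps at the root are in $[V]$ by soundness.

In each case (CR) applies.

*Abstraction.* Let $\{\Phi\}\in[\![\lambda x.P]\!]^w_{\mathsf{Red}\circ\sigma}$. If $(a\to V)\in\Phi$ and $N\in[a]$, then ${\uparrow}a\sqsubseteq\mathsf{Red}(N)$, so $P\sigma[N/x]\in[V]$ by induction. Thus $(\lambda x.P)\sigma\in[\Phi]$, and the same holds for all its reducts. Taking one arrow of $\Phi$ and a variable for $N$ shows that $(\lambda x.P)\sigma$ is strongly normalising. It therefore belongs to $[\{\Phi\}]$, and we conclude by (P). ∎

**Theorem 2.10.** *For any $\mathcal R$, if $[\![M]\!]_\rho\ne\bot$ then $M$ is strongly normalising.*

*Proof.* First, $\mathsf{Red}(p\sigma)\sqsubseteq\langle p\rangle_{\mathsf{Red}\circ\sigma}$ for every pattern $p$. This is by induction on $p$: if $(c\,\vec p)\sigma\in[U]$, then $U$ contains a form $c\,\vec a$ with $a_i\subseteq\mathsf{Red}(p_i\sigma)$.

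Now let $w$ be sound, let $c\,\vec p\to r$ be a rule, and suppose $(c\,\vec p)\sigma\in[c\,\vec a]$. Then $a_i\subseteq\langle p_i\rangle_{\mathsf{Red}\circ\sigma}$, so Lemma 2.9 gives
$$T(w)(c\,\vec a)\sqsubseteq[\![r]\!]^w_{\mathsf{Red}\circ\sigma}\sqsubseteq\mathsf{Red}(r\sigma).$$
Thus $T(w)$ is sound. The valuation $\bot$ is sound, and so is the union of a chain of sound valuations. Hence $\mathsf{val}$ is sound.

Finally, let $[\![M]\!]_\rho\neq\bot$. By continuity and monotonicity we may assume $\rho(x)={\uparrow}a_x$ for each $x\in\mathsf{FV}(M)$. Let $\sigma(x)$ be a variable in $[a_x]$. By Lemma 2.9, $\mathsf{Red}(M\sigma)\neq\bot$. So $M\sigma$ is strongly normalising, and hence so is $M$. ∎

## 3. Completeness of the model

In this section $\mathcal R$ is still arbitrary. Until Theorem 3.4, reduction and strong normalisation refer to $\Rightarrow$.

Let $\iota(x)={\uparrow}\{x\}$ and $|M|=[\![M]\!]_\iota$. A term is *exposed* if it is an abstraction or has the form $h\,N_1\dots N_n$. For exposed terms put
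$$\|\lambda z.P\|=|\lambda z.P|,\qquad\|h\,N_1\dots N_n\|=\langle h\,|N_1|\dots|N_n|\rangle .$$
These elements have property (P). Note also that $\|\lambda z.P\|\cdot\iota(z)=|P|$.

For strongly normalising $M$, let $E(M)$ be the set of its exposed reducts. This set is small. It is nonempty, because normal forms are exposed. Put
$$B(M)=\bigsqcap_{N\in E(M)}\|N\| ,$$
and call $M$ *good* if $\bot\ne B(M)\sqsubseteq|M|$.

The *measure* of $M$ is the pair formed by the ordinal height of its reduction tree and its size, ordered lexicographically. It decreases when we perform a reduction step or pass to a proper subterm.

### 3.1. Upper bounds and common reducts

**Lemma 3.1.** *Assume that all terms of measure less than $\mu$ are good. If $M_1,\dots,M_m$ have measure less than $\mu$ and $|M_1|,\dots,|M_m|$ are bounded, then the $M_i$ have a common reduct.*

*Proof.* We use induction on the largest measure of the $M_i$.

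We first claim that there are $N_i\in E(M_i)$ such that the $\|N_i\|$ are bounded. Suppose not. By Lemma 2.3(1) and (P), for each tuple $(N_1,\dots,N_m)$ we can choose incompatible forms $u_1,\dots,u_m$ with $\{u_i\}\in\|N_i\|$. The set of tuples is small. So by (P), for each $N$ there is a form $u_N$, with $\{u_N\}\in\|N\|$, that lies below all the forms chosen for $N$. Then
$$U_i=\{u_N\mid N\in E(M_i)\}\ \in\ B(M_i)\sqsubseteq|M_i| .$$
The $U_i$ are therefore compatible, so some tuple $u_{N_1},\dots,u_{N_m}$ is compatible. The larger forms chosen for $(N_1,\dots,N_m)$ are then compatible too. This contradiction proves the claim.

Since the $\|N_i\|$ are bounded and different from $\bot$, there are two cases.

- We have $N_i=h\,N_{i1}\dots N_{in}$, with the same $h$ and $n$ for all $i$. Fix $k$. Any choice $W_i\in|N_{ik}|$ can be included in the $k$-th arguments of forms $u_i$ with $\{u_i\}\in\|N_i\|$. These forms are compatible, hence so are the $W_i$. Thus $|N_{1k}|,\dots,|N_{mk}|$ are bounded, and by induction these terms have a common reduct $Q_k$. Then $h\,Q_1\dots Q_n$ is a common reduct of the $M_i$.
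- We have $N_i=\lambda z.P_i$ for all $i$. The elements $|P_i|=\|N_i\|\cdot\iota(z)$ are bounded, by monotonicity of application. By induction the $P_i$ have a common reduct $Q$, and $\lambda z.Q$ is a common reduct of the $M_i$. ∎

### 3.2. Definedness via strong normalisation

The main step is to describe the arguments of a head so precisely that every match in the domain comes from an actual reduction.

**Lemma 3.2.** *Let $M$ be strongly normalising, and assume that all terms of smaller measure are good. If $N=h\,N_1\dots N_n$ belongs to $E(M)$, then $B(M)\sqsubseteq\mathsf{val}(h;|N_1|,\dots,|N_n|)$.*

*Proof.* Fix $V\in B(M)$. Let $\mathcal T$ be the least set that contains $N_1,\dots,N_n$ and, together with a term $P$, contains the arguments $Q_j$ of each $h'\,Q_1\dots Q_k\in E(P)$. This set is small, and its members have smaller measure than $M$.

We choose a small set $d(P)\subseteq|P|$ for each $P\in\mathcal T$, satisfying three requirements.

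(a) There are conjunctions $b_i\subseteq d(N_i)$ with $\{h\,\vec b\}\le V$. This can be arranged because $V\in\|N\|$.

(b) If a nonempty finite $S\subseteq\mathcal T$ has no common reduct, then no filter contains $d(P)$ for all $P\in S$. This can be arranged by Lemmas 3.1 and 2.3(1).

(c) Let $l\to r$ be a rule and $\theta$ an admissible filling of $l$ by members of $\mathcal T$, with $N\Rightarrow^*l\{\theta\}$. Then $V\in[\![r]\!]_\rho$ for every $\rho$ such that $d(\theta^1(x))\subseteq\rho(x)$ for all $x\in\mathsf{FV}(r)$. To arrange this, note that $M\Rightarrow^+r\theta^1$, so $r\theta^1$ is good and
$$V\in B(M)\sqsubseteq B(r\theta^1)\sqsubseteq|r\theta^1|=[\![r]\!]_{x\mapsto|\theta^1(x)|}.$$
Continuity then provides suitable small subsets of the $|\theta^1(x)|$.

There is only a small set of requirements, and each is preserved when the sets $d(P)$ are enlarged. So they can all be met together.

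By recursion on the measure, define for $P\in\mathcal T$
$$U(P)=\{u(Q)\mid Q\in E(P)\},\qquad a(P)=d(P)\cup\{U(P)\}.$$
Here $u(h'\,Q_1\dots Q_k)=h'\,a(Q_1)\dots a(Q_k)$. For an abstraction $Q$, we let $u(Q)$ be any $\Phi$ with $\{\Phi\}\in\|Q\|$; one exists because $B(P)\neq\bot$. Inductively $\{u(Q)\}\in\|Q\|$, so $U(P)\in B(P)\sqsubseteq|P|$. Hence $a(P)$ is a conjunction contained in $|P|$.

*Claim.* If $P\in\mathcal T$ and $a(P)\subseteq\langle p\rangle_\rho$, then $P\Rightarrow^*p\{\theta\}$ for a filling $\theta$ by members of $\mathcal T$ such that $d(Q)\subseteq\rho(x)$ whenever $\theta$ puts $Q$ at an occurrence of $x$.

We prove the claim by induction on $p$. If $p$ is a variable, fill it with $P$. If $p=c\,p_1\dots p_k$, then $U(P)\in\langle p\rangle_\rho$. This means that some $c\,Q_1\dots Q_k\in E(P)$ satisfies $a(Q_j)\subseteq\langle p_j\rangle_\rho$ for all $j$. We apply the induction hypothesis to each $Q_j$.

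Now take any rule $l\to r$ with $l=h\,p_1\dots p_n$, and any $\rho$ with $a(N_i)\subseteq\langle p_i\rangle_\rho$ for all $i$. The claim gives $N\Rightarrow^*l\{\theta\}$. For each variable $x$, the filter $\rho(x)$ contains $d(Q)$ for all the terms $Q$ at the occurrences of $x$. So $\theta$ is admissible by (b), and $V\in[\![r]\!]_\rho$ by (c).

Together with (a), and since $\mathsf{val}=T(\mathsf{val})$, this shows that $V\in\mathsf{val}(h\,a(N_1)\dots a(N_n))$. ∎

**Proposition 3.3.** *Every strongly normalising term is good.*

*Proof.* We use induction on the measure of $M$. The proper subterms of any $N\in E(M)$ are good, so their values are not $\bot$. It follows that $\|N\|\ne\bot$; for an abstraction we use $\|\lambda z.P\|\cdot\iota(z)=|P|$. Hence $B(M)\neq\bot$ by Lemma 2.3(2).

It remains to prove $B(M)\sqsubseteq|M|$. If $M$ is an abstraction, this holds because $M\in E(M)$. If $M$ is a head $h$, then $|M|=\mathsf{val}(h)$ and Lemma 3.2 applies.

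Let $M=P\,Q$. By induction and Lemma 2.4(2),
$$|M|\ \sqsupseteq\ B(P)\cdot|Q|\ =\ \bigsqcap_{N\in E(P)}\|N\|\cdot|Q| .$$
We show that each factor contains $B(M)$. If $N=\lambda z.P'$, then, since $|Q|\neq\bot$, the factor is
$$|P'[Q/z]|\sqsupseteq B(P'[Q/z])\sqsupseteq B(M),$$
by induction and because $M\Rightarrow^+P'[Q/z]$. If $N=h\,N_1\dots N_k$, the factor is $\mathsf{val}(h;|N_1|,\dots,|N_k|,|Q|)$ by (1). It contains $B(M)$ by Lemma 3.2, applied to $N\,Q\in E(M)$. ∎

Theorem 2.10, Proposition 3.3 and Lemma 1.2 now give the following result, which completes the proof of Theorem A.

**Theorem 3.4.** *Let $\mathcal R$ be any set of rules. If $M$ is strongly normalising for $\Rightarrow$, then $|M|\ne\bot$. If $|M|\neq\bot$, then $M$ is strongly normalising for $\to$. For test-linear $\mathcal R$ the three conditions are equivalent.*

We return to the relation $\to$. A β-step is *non-erasing* if it contracts a redex $(\lambda x.P)\,Q$ with $x\in\mathsf{FV}(P)$. The second part of the next result extends the conservation theorem of the pure calculus [2].

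**Corollary 3.5.** *Let $\mathcal R$ be test-linear.*

1. *Strongly normalising terms $M,N$ have a common reduct if and only if $|M|$ and $|N|$ are bounded.*
2. *If $M\to N$ by a non-erasing β-step and $N$ is strongly normalising, then so is $M$.*

*Proof.* (1) The value of a common reduct is an upper bound, by Theorem 2.5. The converse follows from Lemma 3.1, Proposition 3.3 and Lemma 1.2.

(2) By induction on $P$, we have $[\![P]\!]_\rho=\bot$ if $\rho(x)=\bot$ for some $x\in\mathsf{FV}(P)$. So a non-erasing step preserves the value in every environment. Hence $|M|=|N|\neq\bot$. ∎

## 4. Application to surjective pairing and related rules

### 4.1. Strict models

We use the terms $I=\lambda z.z$, $\Delta=\lambda z.z\,z$ and
$$X=\lambda y.(\lambda u.I)\,(y\,y),\qquad Y=\lambda y.(\lambda u.I)\,(y\,y)\,I,\qquad Z=\lambda y.(\lambda v.(\lambda u.I)\,v\,I)\,(y\,y).$$
The reducts of $X$ are $X$ and $\lambda y.I$. Those of $Y$ are $Y$, $\lambda y.I\,I$ and $\lambda y.I$. We have $Z\to^*X$, and $Z\to Y$ by a non-erasing step. The term $X\,\Delta$ is not strongly normalising.

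**Lemma 4.1.** *In every exact strict model, $[\![X]\!]=[\![Y]\!]$.*

*Proof.* Give $y$ a value $\alpha\ne\bot$. If $\alpha\cdot\alpha=\bot$, both bodies have value $\bot$. Otherwise their values are $[\![I]\!]$ and $[\![I]\!]\cdot[\![I]\!]$. These are equal, since $[\![I]\!]\ne\bot$ by exactness. The last law of Definition 1.1 applies. ∎

Let $x$ be repeated in a left hand side $l$. Write $L(P,Q)$ for $l$ with $P$ at the first occurrence of $x$, with $Q$ at its other occurrences, and with $I$ at the occurrences of the other variables.

Suppose $l$ is filled with terms containing no constant of $l$, and the result is possibly applied to $\Delta$. Then the only subterm that can be an instance of $l$ is the filled pattern itself. Indeed, an instance contains at least as many occurrences of these constants as $l$ does. So it contains the head occurrence, and it has the same number of arguments as $l$.

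*Proof of Theorem B.* Let $\mathcal R=\{l\to x\}$. The term $L(X,X)\,\Delta$ reduces to $X\,\Delta$, so it is not strongly normalising.

In $L(X,Y)\,\Delta$, the copies of $X$ and $Y$ allow only finitely many steps. The rule applies only once they have all become equal, that is, equal to $\lambda y.I$. It then produces $(\lambda y.I)\,\Delta$, whose only one-step reduct is $I$. So $L(X,Y)\,\Delta$ is strongly normalising.

By Lemma 4.1, the two terms would have the same value in an exact strict model. This is a contradiction.

For surjective pairing, take $l=\pi\,(\pi_1x)\,(\pi_2x)$ and add the projection rules $\pi_i\,(\pi\,x_1\,x_2)\to x_i$. These never apply in the reductions above, because the arguments of $\pi_1$ and $\pi_2$ remain abstractions. ∎

Theorems A and B combine into a classification. A *shape* is a pair $(l,A)$ with $l$ a left hand side and $A\subseteq\mathsf{FV}(l)$. A rule $l\to r$ has this shape if $\mathsf{FV}(r)\subseteq A$.

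**Theorem 4.2.** *For any set $S$ of shapes, the following are equivalent.*

1. *For each $(l,A)\in S$, no variable of $A$ is repeated in $l$.*
2. *Every system of rules with shapes in $S$ has an exact strict model.*
3. *In every such system, a term is strongly normalising whenever it reduces to a strongly normalising term by a non-erasing β-step.*

*Proof.* Condition (1) implies (2) and (3), by Theorem A and Corollary 3.5.

If (1) fails, some rule $l\to x$ with $x$ repeated in $l$ has a shape in $S$. Theorem B refutes (2). The term $L(X,Z)\,\Delta$ reduces to $L(X,X)\,\Delta$, so it is not strongly normalising. It also reduces by non-erasing steps to the strongly normalising term $L(X,Y)\,\Delta$. This refutes (3). ∎

### 4.2. Ordered models

One could try to escape Theorem B by weakening the laws for abstraction. For domain models there is a second obstruction, which does not involve abstraction at all.

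An *ordered model* of a λ-free system is a poset with a least element $\bot$, a monotone application and a value for each constant, subject to two conditions. Any two bounded elements have a least upper bound, and $[\![l]\!]_\rho\sqsubseteq[\![r]\!]_\rho$ for all rules and environments.

**Proposition 4.3.** *Let $x$ be repeated in $l$, and let $g,s,0,1$ be new constants. The system*
$$l\to g\,x\,x,\qquad s\,y\,z\to y,\qquad s\,y\,z\to z,\qquad g\,0\,1\to g\,0\,1$$
*has no ordered model in which the closed λ-free terms with value $\bot$ are exactly those that are not strongly normalising.*

*Proof.* Define $L$ as before, with $0$ in place of $I$, and let $M=L(s\,0\,1,\ s\,1\,0)$. The common reducts of $s\,0\,1$ and $s\,1\,0$ are $0$ and $1$. So the first rule can only produce the normal forms $g\,0\,0$ and $g\,1\,1$, and $M$ is strongly normalising.

In an ordered model, $[\![0]\!]$ and $[\![1]\!]$ are both upper bounds of $[\![s\,0\,1]\!]$ and $[\![s\,1\,0]\!]$. Let $\gamma$ be the least upper bound. Let $\rho$ send $x$ to $\gamma$ and the other variables to $[\![0]\!]$. Then
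$$[\![M]\!]\sqsubseteq[\![l]\!]_\rho\sqsubseteq[\![g]\!]\cdot\gamma\cdot\gamma\sqsubseteq[\![g\,0\,1]\!].$$
The term $g\,0\,1$ is not strongly normalising, so its value would be $\bot$. The value of $M$ would then be $\bot$ as well. ∎

Even for test-linear rules, the complete lattice of [7] cannot be kept.

**Proposition 4.4.** *Consider an exact strict model for the rule $f\,x\,x\to\Delta\,\Delta$, partially ordered so that $\bot$ is least and application is monotone. Then the values of two distinct constants $0,1$ have no upper bound. In particular, there is no top element.*

*Proof.* The term $f\,0\,1$ is normal. For an upper bound $\gamma$ we would have $\gamma\neq\bot$ and
$$[\![\lambda x.f\,x\,x]\!]\cdot\gamma=[\![f]\!]\cdot\gamma\cdot\gamma\sqsupseteq[\![f\,0\,1]\!]\ne\bot.$$
So $[\![\lambda x.f\,x\,x]\!]\ne\bot$, although this term is not strongly normalising. ∎

### 4.3. Individual systems

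A particular system may have an exact strict model without being test-linear. Theorem 4.2 cannot, however, be refined into a decidable criterion for individual systems.

**Proposition 4.5.** *It is undecidable whether a finite system has an exact strict model.*

*Proof.* We use the usual coding of machine configurations by terms [9]. From a deterministic Turing machine and its input, it gives a finite left linear λ-free system and a closed term $t$ with a unique maximal reduction sequence. This sequence ends in a constant $\mathsf{halt}$ if the machine halts, and is infinite otherwise. With new constants $f$ and $g$, add the rules
$$f\,x\,x\to g\,x\,t,\qquad g\,x\,\mathsf{halt}\to x .$$

Suppose the machine halts. As in the proof of Theorem B, $f\,X\,Y\,\Delta$ is strongly normalising and $f\,X\,X\,\Delta$ is not. By Lemma 4.1 there is no exact strict model.

Suppose it does not halt. We show that $M\Rightarrow N$ implies $M\to^+N$ whenever $M$ is strongly normalising for $\to$, by induction on the generation of $\Rightarrow$. Only a step using the rule for $f$, at a subterm $f\,P\,Q$, needs attention. By induction, $P$ and $Q$ have a common $\to$-reduct. Then $M$ reduces to a term containing $t$, which is impossible.

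So $\to$ and $\Rightarrow$ have the same strongly normalising terms, and $\mathsf D$ is exact by Theorem 3.4. ∎

## Conclusion

Strong normalisation is characterised by definedness in a strict domain model for all test-linear rules, with no hypothesis on overlaps, branching or the terms considered. The obstacle in the remaining cases is the reuse of a term that has been compared. Two functions with the same value may discard different subterms. A rule that returns a common reduct can detect this difference, while a rule that only tests for one cannot.

The restriction to patterns without binders is also needed. Consider the linear higher-order rule $f\,(\lambda y.c\,F(y))\to F(\Delta)$, where $F$ is a metavariable. As in Lemma 4.1, the terms $\lambda y.c\,((\lambda u.I)\,(y\,y))$ and $\lambda y.(\lambda u.c\,I)\,(y\,y)$ would have the same value in an exact strict model. But $f$ applied to the second is strongly normalising, and $f$ applied to the first is not.

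We have treated only the untyped part of the method of [7]. The totality predicates used there for dependent type theory contain the top element. By Proposition 4.4 they would have to be adapted before being used with equality tests, and we have not done this here. For infinitely branching systems, we prove continuity only in the countable sense of Section 2.2.
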